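\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{rep}[2]{\renewcommand{\repname}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\K}{\mathcal{K}}
\newcommand{\com}{\mathrm{com}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Free}{Free}

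\title{The equivariant homology of spaces of commuting unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spaces $B_{\com}U(n)\sslash U(n)$, whose group completion is the infinite loop space of commutative $K$-theory, together with the spaces $\Hom(\Z^k,U(n))\sslash U(n)$. For every odd prime $p$, all $n<p(p-1)$ and all $k$, we show that their $p$-local homology is the homology of an explicit Koszul complex. This identifies the integral classes among the Weyl group invariants and explains torsion by syzygies. In particular, there is no $p$-torsion for $n<2p$, whereas commuting triples have $p$-torsion in some rank $n\leq 5p$ whenever $p\geq 7$. For commuting Hermitian matrices we obtain a closed formula over $\Z$ in all ranks.
\end{abstract}

\section{Introduction and results}

The classifying space for commutativity $B_{\com}U(n)$ is the realisation of the simplicial space $k\mapsto\Hom(\Z^k,U(n))$ \cite{ACT,AG}. Gritschacher \cite{G1} proved that the homotopy orbit spaces $B_{\com}U(n)\sslash U(n)$ for the conjugation action group-complete to $\Omega^\infty(ku\wedge BU(1)_+)$. This determines the stable theory. The present paper is about what happens in finite rank.

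It is convenient to use Segal's model for $K$-homology \cite{Segal}. For a CW complex $X$, let $Z_n(X)$ be the space of finite configurations in $X$ labelled by mutually orthogonal subspaces of $\mathbb{C}^\infty$ of total dimension $n$. Labels are added when points collide. With $T^k=U(1)^k$ we have
\begin{equation}\label{eq:spaces}
Z_n(T^k)\simeq \Hom(\Z^k,U(n))\sslash U(n),\qquad Z_n(BU(1))\simeq B_{\com}U(n)\sslash U(n).
\end{equation}
If $p>n$, restriction to the maximal torus identifies the $p$-local cohomology of these spaces with the invariants
\begin{equation}\label{eq:weyl}
H^\ast((X\times\CP)^n;\Zp)^{\Sigma_n},
\end{equation}
by Baird's theorem \cite{Baird}; see also \cite{ACT,G1}.

Much less is known for $p\leq n$. There are calculations in ranks two and three \cite{Crabb,AGV,Jana}. Gritschacher and Hone \cite{GHo} showed that the ordinary cohomology of $\Hom(\Z^k,U(n))$, $k\geq2$, has torsion at each of these primes. The closest work to ours is \cite{G3}, where Gritschacher uses higher Hochschild homology to compute $H^\ast(Z_n(T^2);\Z)$ and shows that it is torsion-free. He also observes that torsion appears for $k\geq7$ and $n$ large. We give a model for all $k$, and for $B_{\com}U(n)$, at all primes larger than roughly $\sqrt n$.

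Let $p$ be an odd prime and let $X$ be a connected CW complex of finite type with $H_\ast(X;\Zp)$ torsion-free. Choose a homogeneous basis $\{x\}$ of $H^\ast(X;\Zp)$ and let $t$ generate $H^2(\CP)$. Let $P$ be the free graded commutative $\Zp$-algebra on the classes $b_{x,j}\in H_\ast(X\times\CP;\Zp)$ dual to the $xt^j$. We give these generators \emph{weight} one, so that the weight $n$ part $P_n$ is dual to (\ref{eq:weyl}). Put
\[
b(t)=\sum_{x,j} b_{x,j}\otimes xt^j .
\]
Let $u$ be another variable of degree two, and set $v=u^{p-1}$ and $\tau=t^p-vt$. For a homogeneous class $x\in H^\ast(X;\Fp)$ put
\[
S(x)=\sum_{i=0}^m(-v)^{m-i}\mathcal{P}^i(x),\qquad m=\lfloor |x|/2\rfloor,
\]
where the $\mathcal{P}^i$ are the Steenrod powers. Let $\Omega(X)$ be the quotient of $vH^\ast(X;\Fp)[v]$ by the $\Fp[v]$-submodule generated by all $vS(x)$. Now consider, modulo $p$, the series
\begin{equation}\label{eq:norm}
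N(b)=\prod_{a\in\Fp}b(t+au)\;-\sum_{|x|\text{ even},\ j}b_{x,j}^{\,p}\otimes S(x)\tau^j .
\end{equation}
It is unchanged by $t\mapsto t+u$ and by rescaling $u$ by $\Fp^\times$, so it is a series in $v$ and $\tau$. It vanishes at $v=0$.

\begin{definition}\label{def:K}
Choose a homogeneous basis $\{\alpha\}$ of $\Omega(X)[\tau]$. Let $f_\alpha\in P_p$ be a homogeneous lift of the coefficient of $\alpha$ in the image of $N(b)$. Define
\[
\K(X)=P\otimes\Sym(q_\alpha,r_\alpha),\qquad dr_\alpha=p\,q_\alpha-f_\alpha,\qquad dq_\alpha=db_{x,j}=0 .
\]
Here $\Sym$ is the free graded commutative algebra, and $q_\alpha$, $r_\alpha$ have weight $p$ and degrees $|\alpha|$, $|\alpha|+1$ respectively.
\end{definition}

Thus $\K(X)$ is obtained from $P$ by adjoining the fractions $f_\alpha/p$ in the derived sense. Our main result is:

\begin{rep}{Theorem}{thm:main}
For $n<p(p-1)$ there is an isomorphism
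\[
H_\ast(Z_n(X);\Zp)\cong H_\ast(\K(X)_n),
\]
compatible with the maps from $P_n$ to both sides.
\end{rep}

For the two families (\ref{eq:spaces}) the polynomials $f_\alpha$ are as follows.
\begin{itemize}
\item For $X=T^k$ use the exterior monomials $\varepsilon_I$, $I\subseteq\{1,\dots,k\}$. There is one $f_\alpha$ for each $I$, each $1\leq i\leq |I|/2$ and each $j\geq0$. It is the coefficient of $\varepsilon_Iv^i\tau^j$ in $\prod_a b(t+au)$, from which $(-1)^ib_{\varepsilon_I,j}^{\,p}$ is subtracted if $2i=|I|$.
\item For $X=BU(1)$ write $H^\ast(X)=\Z[y]$ and $\eta=y^p-vy$. The $f_\alpha$ are the coefficients of $y^c\eta^mv^i\tau^j$ in $\prod_a b(t+au)$, for $1\leq c\leq p-1$, $i\geq1$ and $m,j\geq0$.
\end{itemize}

The theorem gives an integral form of Baird's formula.

\begin{rep}{Corollary}{cor:lattice}
For $n<p(p-1)$, the quotient of $H_\ast(Z_n(X);\Zp)$ by its torsion is the weight $n$ part of the subring of $P\otimes\Q$ generated by $P$ and the $f_\alpha/p$.
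\end{rep}

It also shows that torsion is present exactly when the Koszul complex of the $f_\alpha$ has higher homology modulo $p$. This does not happen as soon as $p$ divides the order of the Weyl group, in contrast with the non-equivariant result of \cite{GHo}.

\begin{rep}{Theorem}{thm:torsion}
\textup{(a)} For $n<2p$ the homology $H_\ast(Z_n(X);\Zp)$ is torsion-free.

\textup{(b)} For $k\geq3$ and $p\geq7$ there is an $n$ with $2p\leq n\leq5p$ such that $H_\ast(Z_n(T^k);\Z)$ has $p$-torsion.
\end{rep}

Together with \cite{G3}, this shows that the equivariant cohomology of $\Hom(\Z^k,U(n))$ is torsion-free for all $n$ if and only if $k\leq2$. Part (a) also yields the ring $H^\ast(B_{\com}U(n)\sslash U(n);\Zp)$ for $n<2p$ (Corollary \ref{cor:ring}).

Finally we treat the space $C_k(\mathfrak{u}_n)$ of commuting $k$-tuples in the Lie algebra, or equivalently of commuting Hermitian matrices. The Borel constructions of the one-point compactifications $C_k(\mathfrak u_n)^+$ are the quotients of the rank filtration of the $k$-th space of $ku$ \cite{G2}. These compactifications also occur in the stable splitting of \cite{AGG}, where they are shown to be homology spheres once $n!$ is inverted. Here we need no restriction on the prime or the rank. Write $\overline{SP}{}^nX=X^{\wedge n}/\Sigma_n$.

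\begin{rep}{Theorem}{thm:lie}
For all $k\geq1$ and $n\geq0$,
\[
\tilde H_\ast^{U(n)}(C_k(\mathfrak u_n)^+;\Z)\cong\bigoplus_{n_0+n_1+\dots=n}\tilde H_{\ast-2\sum_i in_i}\Big(\bigwedge_{i\geq0}\overline{SP}{}^{n_i}S^k;\Z\Big).
\]
\end{rep}

The groups on the right are classical \cite{Dold,Nakaoka,Milgram}.

These results do not solve the finite rank problem completely. Theorem \ref{thm:main} says nothing about $p=2$ or $n\geq p(p-1)$, and we do not evaluate the homology of $\K(X)$ in closed form. We also do not compute the non-equivariant homology of $\Hom(\Z^k,U(n))$ or $B_{\com}U(n)$.

\paragraph{Outline.} In Section \ref{sec:algebra} we present the chains on $\coprod_nZ_n(X)$, in ranks below $p^2$, by generators and relations as an $E_\infty$-algebra. Section \ref{sec:formality} contains the main step: such a presentation can be replaced by a strict Koszul complex. In Section \ref{sec:homology} we compute the relations and prove Theorem \ref{thm:main}. Section \ref{sec:torsion} deals with torsion and Section \ref{sec:lie} with the Lie algebra.

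\section{The algebra of unitary vector spaces}\label{sec:algebra}

\subsection{Tensoring with a space}

Let $R=\Zp$, except in Section \ref{sec:lie}, where $R=\Z$. We work in the derived $\infty$-category of chain complexes over $R$ with an additional grading by non-negative weights; see \cite{HA} for the general theory. Complexes are always represented by complexes of free modules. An \emph{algebra} is an $E_\infty$-algebra in this category whose weight zero part is $R$. It has a unique augmentation. We write $\Free(M)=\bigoplus_jD_jM$ for the free algebra on $M$, where $D_jM=(M^{\otimes j})_{h\Sigma_j}$. For a space $X$ and an algebra $B$, let $X\otimes B$ be the colimit in algebras of the constant diagram on $X$ with value $B$.

Direct sum of vector spaces makes
\[
A=\bigoplus_{n\geq0}C_\ast(BU(n);R)
\]
an algebra. Its homology is the polynomial algebra $\Sym V$ on $V=H_\ast(\CP;R)$. The following is known; see \cite[Prop.~2.4]{GHa} and \cite[\S2.3]{G3}.

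\begin{lemma}\label{lem:tensor}
There is an equivalence $X\otimes A\simeq\bigoplus_nC_\ast(Z_n(X);R)$, and (\ref{eq:spaces}) holds.
\end{lemma}
\begin{proof}
The space $\coprod_nZ_n(X)$ is the value at $X_+$ of the special $\Gamma$-space which defines the $E_\infty$-structure on $\coprod_nBU(n)$. This gives the equivalence naturally for finite sets $X$, and both sides commute with filtered colimits and geometric realisation. Simultaneous diagonalisation gives the first equivalence in (\ref{eq:spaces}), naturally in $\Z^k$. The second follows by realising the simplicial space $k\mapsto T^k$. The simplicial spaces involved are proper \cite[\S2.2]{G1}.
\end{proof}

\subsection{A presentation in weights below $p^2$}

From here to the end of Section \ref{sec:torsion} we discard all weights $\geq p^2$. This is compatible with tensor products and colimits. Let $H$ be a free graded $R$-module of finite type, in non-negative degrees and weight one. The canonical map $D_pH\to\Sym^pH$ is split by the products of basis elements, so that
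\begin{equation}\label{eq:split}
D_pH\simeq\Sym^pH\oplus Q_H .
\end{equation}
We use the following part of the computation of the homology of free $E_\infty$-algebras \cite[I.4]{CLM}.

\begin{lemma}\label{lem:free}
In weights below $p^2$, $H_\ast(\Free(H);\Fp)$ is the free graded commutative algebra on $H/p$ and $H_\ast(Q_H;\Fp)$. If $H$ has a single generator, of degree $e$, then $H_\ast(Q_H;\Fp)$ vanishes in degrees below $pe+p-2$.
\end{lemma}

Indeed, the generators of weight $p$ are the single Dyer--Lashof operations on a basis of $H$, other than $p$-th powers. Iterated operations have weight at least $p^2$.

Let $\Theta$ be the fibre of the multiplication map $D_pV\to A_p$, placed in weight $p$. Arone and Lesh \cite{AL} showed that, $p$-locally, $\coprod_nBU(n)$ needs $E_\infty$-cells only in ranks which are powers of $p$. We need only the first layer of cells, for which there is a direct argument.

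\begin{proposition}\label{prop:presentation}
Let $X$ be as in the introduction, $Y=X\times\CP$ and $H=H_\ast(Y;R)$. In weights below $p^2$,
\[
X\otimes A\simeq\Free(H)\otimes_{\Free(F)}R,\qquad F=C_\ast(X)\otimes\Theta .
\]
The attaching map is the composite $g\colon F\to C_\ast(X)\otimes D_pV\to D_pH$ induced by the diagonal of $X$.
\end{proposition}
\begin{proof}
The definition of $\Theta$ gives a map $\Free(V)\otimes_{\Free(\Theta)}R\to A$. As $\Sym^pV\to A_p$ is an equivalence, $H_\ast(\Theta;\Fp)$ is a complement to the decomposables in $H_\ast(D_pV;\Fp)$. Moreover $\Free(\Theta)\simeq\Sym\Theta$, because fewer than $p$ factors occur in our range of weights. By Lemma \ref{lem:free}, the mod $p$ homology of $\Free(V)$ is therefore free over that of $\Free(\Theta)$, with a basis given by the monomials in $V$. So the map is a mod $p$ homology isomorphism. Both sides have finite type in each weight, hence it is an equivalence. Now apply $X\otimes-$, which preserves pushouts and takes $\Free(M)$ to $\Free(C_\ast(X)\otimes M)$.
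\end{proof}

\section{Formality of free algebras in low arity}\label{sec:formality}

The algebra $\Free(H)$ is not equivalent to a strictly commutative one. However, in weights below $p(p-1)$ the pushout in Proposition \ref{prop:presentation} multiplies an element of $\Free(H)$ by at most $p-2$ relations. We show that $\Free(H)$ is strictly commutative as far as products of fewer than $p$ factors are concerned.

To keep track of the number of factors we introduce a second grading, called \emph{length}, and discard all lengths $\geq p$. A \emph{truncated algebra} is an $E_\infty$-algebra in the resulting category whose part of length zero is $R$. (This is similar in spirit to the partial algebras of Kriz and May \cite{KM}.) We call it \emph{strict} if it is given by a commutative differential graded algebra of free $R$-modules.

If $M$ lies in positive lengths, then $\Free(M)\simeq\Sym M$, since only symmetric groups of order prime to $p$ occur. For the same reason the Koszul complex $\Sym M\otimes\Sym(\Sigma M)$ resolves $R$. Hence, for a strict $C$ and a chain map $g\colon M\to C$,
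\begin{equation}\label{eq:koszul}
C\otimes_{\Free(M)}R\simeq C\otimes_g\Sym(\Sigma M).
\end{equation}
The subscript means that the differential of a generator in $\Sigma M$ is its internal differential plus its image under $g$. The same holds without lengths when $M$ has weight $p$.

An algebra $B$ gives a truncated algebra
\[
B^\sharp=R\oplus B\epsilon\oplus\dots\oplus B\epsilon^{p-1},
\]
where $\epsilon$ has length one, weight zero and degree zero. Formally, $B^\sharp$ is the truncation of the pullback $B[\epsilon]\times_BR$. Let $\boxtimes$ be the tensor product taken separately in each length, $(M\boxtimes M')_\ell=M_\ell\otimes M'_\ell$. It is lax symmetric monoidal in the pair $(M,M')$, so it preserves truncated algebras. Its unit is $R^\sharp$, and $(B\otimes B')^\sharp\simeq B^\sharp\boxtimes B'^\sharp$.

\begin{lemma}\label{lem:formal}
There is an equivalence of truncated algebras
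\[
(\Sym H\otimes\Sym Q_H)^\sharp\simeq\Free(H)^\sharp .
\]
In each positive length it takes a monomial in $\Sym H$ to the corresponding product in homology, and it restricts to (\ref{eq:split}) in weight $p$.
\end{lemma}
\begin{proof}
Suppose first that $H$ has one generator, of degree $e$. An element of weight $n$ and degree $ne+i$ will be said to have \emph{excess} $i$. Excess is additive under products, and $\Sym H$ lies in excess zero. By Lemma \ref{lem:free}, the fibre $\Phi$ of the canonical map
\[
\pi\colon\Free(H)^\sharp\to(\Sym H)^\sharp
\]
has homology only in excess $\geq p-2$. We will construct a section of $\pi$.

We first build strict truncated algebras $R=C^0\subset C^1\subset\dots\subset C^{p-1}$ over $(\Sym H)^\sharp$, such that $C^\ell\to(\Sym H)^\sharp$ is a quasi-isomorphism in lengths $\leq\ell$. Given $C^{\ell-1}$, let $M_\ell$ be the mapping cone of $C^{\ell-1}\to(\Sym H)^\sharp$ in length $\ell$. Let $g\colon\Sigma^{-1}M_\ell\to C^{\ell-1}$ be the projection, and put $C^\ell=C^{\ell-1}\otimes_g\Sym M_\ell$. The tautological nullhomotopy extends the map to $C^\ell$, and the extension has the required property.

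We claim that $M_\ell$ lies in excess between $0$ and $\ell-1$. The length $\ell$ part of $C^{\ell-1}$ is spanned by products of at least two generators, whose lengths $\ell_i$ add up to $\ell$. By induction, such a product has excess between $0$ and $\sum(\ell_i-1)\leq\ell-2$. Passing to the cone proves the claim.

By (\ref{eq:koszul}), $C^\ell$ is obtained from $C^{\ell-1}$ by attaching cells along $\Sigma^{-1}M_\ell$. So the obstruction to extending a lift along $\pi$ from $C^{\ell-1}$ to $C^\ell$ is a homotopy class of chain maps $\Sigma^{-1}M_\ell\to\Phi$. The source is a complex of free modules in excess $\leq\ell-2\leq p-3$, and therefore the obstruction vanishes. As $C^{p-1}\simeq(\Sym H)^\sharp$, we obtain a section of $\pi$.

We also have the algebra map $\Sym Q_H\simeq\Free(Q_H)\to\Free(H)$. Multiplying it with the section gives
\[
(\Sym H)^\sharp\boxtimes(\Sym Q_H)^\sharp\to(\Free(H)\otimes\Free(H))^\sharp\to\Free(H)^\sharp .
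\]
Since $\pi$ is a homology isomorphism in excess zero, the section takes monomials to products. By Lemma \ref{lem:free} the displayed map is a mod $p$ homology isomorphism, and hence an equivalence. In weight zero it is the identity of $R^\sharp$.

For general $H$, choose a homogeneous basis. Both algebras in the statement are tensor products over this basis. We take the $\boxtimes$-product of the equivalences just constructed, passing to the colimit over finite sets of basis elements.
\end{proof}

\begin{proposition}\label{prop:strict}
Let $F$ be a complex of weight $p$ and let $g=(g_1,g_2)\colon F\to\Sym^pH\oplus Q_H\simeq D_pH$ be a map. Let $F'$ be the fibre of $g_2$, and let $g'\colon F'\to\Sym^pH$ be the restriction of $g_1$. Then in each weight $n<p(p-1)$ there is an equivalence of complexes
\[
\Free(H)\otimes_{\Free(F)}R\simeq\Sym H\otimes_{g'}\Sym(\Sigma F'),
\]
compatible on homology with the maps from $\Sym^nH$.
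\end{proposition}
\begin{proof}
Let $B$ be any algebra with a map from $F$. Setting $\epsilon=1$ gives a map from the length $p-1$ part of $B^\sharp\otimes_{\Free(F\epsilon)}R$ to $B\otimes_{\Free(F)}R$. We claim that it is an equivalence in weight $n$.

Compute both sides by the bar construction. In simplicial degree $s$, the target is the sum over $j$ of the tensor product of $B_{n-jp}$ with the weight $jp$ part of $\Free(F)^{\otimes s}$. In the source this second factor has length $j$, so it is paired with the part of $B^\sharp$ of length $p-1-j$. Since $jp\leq n<p(p-1)$, that length is positive, and this part of $B^\sharp$ is a copy of $B$. This proves the claim.

Thus the weight $n$ part of the pushout depends only on $B^\sharp$ and the map $F\epsilon\to B^\sharp$. By Lemma \ref{lem:formal} we may replace $\Free(H)$ by $\Sym H\otimes\Sym Q_H$. By (\ref{eq:koszul}) the pushout is then $(\Sym H\otimes\Sym Q_H)\otimes_g\Sym(\Sigma F)$. This is the asserted complex, because $\Sigma F'$ is the mapping cone $Q_H\oplus\Sigma F$ of $g_2$.
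\end{proof}

\section{The homology of $Z_n(X)$}\label{sec:homology}

\subsection{The relations}

We apply Proposition \ref{prop:strict} to the map $g$ of Proposition \ref{prop:presentation}. In this subsection cohomology has coefficients in $\Fp$. Put $\Gamma^n=(H^\ast(Y)^{\otimes n})^{\Sigma_n}$, which is the dual of $P_n/p$. Recall that $H^\ast(B\Sigma_p)\subset H^\ast(B\Z/p)$ is free graded commutative on $v=u^{p-1}$ and a class $w$ with Bockstein $\beta w=v$. Let $\Lambda^+$ be its ideal of elements of positive degree.

Let $\nu\colon H^\ast(Y^p)\to H^\ast(X)[t,u]$ be the ring map which restricts to the diagonal of $X^p$ and sends the $p$ copies of $t$ to $t,t+u,\dots,t+(p-1)u$. The space $\Gamma^p$ has a basis consisting of the classes $\xi^{\otimes p}$, for basis elements $\xi=xt^j$ of even degree, and of the non-zero orbit sums of non-constant monomials. The latter are norms, because their stabilisers have order prime to $p$. The monomials in the $b_{x,j}$ form, up to signs, the dual basis. So pairing with the series (\ref{eq:norm}) is the linear map $N\colon\Gamma^p\to\Omega(X)[\tau]$ given by
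\begin{equation}\label{eq:N}
N(\varphi)=\nu(\varphi)\ \text{ if $\varphi$ is a norm},\qquad N(\xi^{\otimes p})=\nu(\xi^{\otimes p})-S(x)\tau^j .
\end{equation}

\begin{lemma}\label{lem:relations}
There is an isomorphism $H^\ast(F')\cong\Omega(X)[\tau]\oplus\frac wv\,\Omega(X)[\tau]$ under which the Bockstein maps the second summand isomorphically onto the first, and $(g')^\ast=(-N,0)$. The map $N$ is linear over $H^\ast(BU(p))$, which acts on its target through $\nu$.
\end{lemma}
\begin{proof}
Let $\delta\colon Y\times B\Z/p\to(Y^p)_{h\Sigma_p}$ be the diagonal. We recall the following facts from \cite[Ch.~VII]{SE}.

Restriction $H^\ast((Y^p)_{h\Sigma_p})\to\Gamma^p$ is onto. A norm lifts to a transfer from $Y^p$, which is killed by $\delta^\ast$. The class $\xi^{\otimes p}$ lifts to the external power $\mathbf{P}(\xi)$. The kernel $J$ of the restriction is the sum over all basis elements $\xi=xt^j$ of the positive degree cohomology of $\Sigma_p$ with coefficients in the line spanned by $\xi^{\otimes p}$. After restriction to $\Z/p$, this summand is $\Lambda^+\mathbf P(\xi)$ if $|x|$ is even, and $u^{-(p-1)/2}\Lambda^+\mathbf P(\xi)$ if $|x|$ is odd. Since the Bockstein of $X$ vanishes, $\delta^\ast\mathbf P(\xi)$ equals $S(x)\tau^j$ in the even case, and a unit times $u^{(p-1)/2}S(x)\tau^j$ in the odd case.

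Now $S(x)$ is $(-v)^mx$ plus terms of higher degree in $H^\ast(X)$. Hence $\delta^\ast$ is injective on $J$, and
\begin{equation}\label{eq:J}
\delta^\ast(J)=\bigoplus_{x,j}\Lambda^+S(x)\tau^j .
\end{equation}

Consider the map
\[
\rho(\gamma)=\delta^\ast\gamma-\nu(\gamma|_{Y^p}),\qquad\gamma\in H^\ast((Y^p)_{h\Sigma_p}),
\]
first for $X$ a point. The composite of $\delta$ with the map to $BU(p)$ classifies the tensor product of the tautological line bundle with the regular representation of $\Z/p$. Its Chern roots are the $t+au$, as in Priddy's computation of the homology operations of $BU$ \cite{Priddy}. So $\rho$ kills $H^\ast(BU(p))$. This subring is a complement to $J$, and $\rho=\delta^\ast$ on $J$. Therefore $\rho$ induces an isomorphism
\[
H^\ast(\Theta)=H^\ast(D_pV)/H^\ast(BU(p))\cong\Lambda^+[\tau],
\]
and $H^\ast(BU(p))$ acts on the right-hand side through $\nu$.

For general $X$ it follows that $H^\ast(F)\cong H^\ast(X)\otimes\Lambda^+[\tau]$, compatibly with Bocksteins, and that $g^\ast=\rho$. The classes pulled back from $Q_H$ under (\ref{eq:split}) are those vanishing on $Y^p$, so $g_2^\ast=\rho|_J=\delta^\ast|_J$. This map is injective, and so $H^\ast(F')$ is its cokernel. As $\Lambda^+=v\Fp[v]\oplus w\Fp[v]$, (\ref{eq:J}) gives the stated description of $H^\ast(F')$.

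The class $(g')^\ast\varphi$ is represented by $\rho$ of any lift of $\varphi$. Using the lifts above and (\ref{eq:N}) we get $-N(\varphi)$. Linearity of $N$ follows from that of $\rho$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For $n<p(p-1)$ there is an isomorphism $H_\ast(Z_n(X);\Zp)\cong H_\ast(\K(X)_n)$, compatible with the maps from $P_n$ to both sides.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:tensor} and Propositions \ref{prop:presentation} and \ref{prop:strict}, the chains on $Z_n(X)$ are equivalent to the weight $n$ part of $P\otimes_{g'}\Sym(\Sigma F')$. Up to quasi-isomorphism, this complex is unchanged if we replace $F'$ by a quasi-isomorphic complex.

Consider the class in $H_{|\alpha|}(F';\Fp)$ which is dual to $\alpha$ and vanishes on the second summand in Lemma \ref{lem:relations}. Represent it by an integral chain $r'_\alpha$, and write $dr'_\alpha=pq'_\alpha$. By the statement about the Bockstein, the $r'_\alpha$ and $q'_\alpha$ give a basis of $H_\ast(F';\Fp)$. Since $F'$ has homology of finite type over $\Zp$, we may replace it by the free complex on these elements.

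The complex $P_p$ is torsion-free with zero differential, so $g'(q'_\alpha)=0$. By Lemma \ref{lem:relations}, $g'(r'_\alpha)=-f_\alpha+ph_\alpha$ for some $h_\alpha\in P_p$. Put $r_\alpha=\Sigma r'_\alpha$ and $q_\alpha=h_\alpha-\Sigma q'_\alpha$. Then $dr_\alpha=pq_\alpha-f_\alpha$ and $dq_\alpha=0$, which identifies the complex with $\K(X)$.
\end{proof}

Besides weight and degree, $\K(X)$ is graded by the number of factors $r_\alpha$. We call this the \emph{Koszul degree} and write $\mathcal H_s$ for homology in Koszul degree $s$.

\begin{corollary}\label{cor:lattice}
For $n<p(p-1)$, the quotient of $H_\ast(Z_n(X);\Zp)$ by its torsion is the weight $n$ part of the subring of $P\otimes\Q$ generated by $P$ and the $f_\alpha/p$.
\end{corollary}
\begin{proof}
Over $\Q$ the elements $pq_\alpha-f_\alpha$ can replace the $q_\alpha$ as free generators. So $q_\alpha\mapsto f_\alpha/p$, $r_\alpha\mapsto0$ defines a quasi-isomorphism $\K(X)\otimes\Q\to P\otimes\Q$. Hence $\mathcal H_s(\K(X))$ is torsion for $s>0$, and the image of $\mathcal H_0(\K(X))$ in $P\otimes\Q$ is the stated subring.
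\end{proof}

Dually, an invariant $\varphi$ in (\ref{eq:weyl}) comes from $H^\ast(Z_n(X);\Zp)$ if and only if
\begin{equation}\label{eq:congruence}
\langle\varphi,f_{\alpha_1}\cdots f_{\alpha_s}h\rangle\equiv0\pmod{p^s}
\end{equation}
for all $s\geq1$, all $\alpha_1,\dots,\alpha_s$ and all $h\in P_{n-sp}$.

\section{Torsion}\label{sec:torsion}

Let $\bar K=P/p\otimes\Sym(r_\alpha)$, with $dr_\alpha=-f_\alpha$, be the Koszul complex of the $f_\alpha$ modulo $p$. Then $\K(X)/p=\bar K\otimes\Sym(q_\alpha)$. The groups $\mathcal H_s(\K(X))$ are torsion of finite type for $s>0$. The universal coefficient theorem therefore gives, for $N<p(p-1)$:
\begin{equation}\label{eq:criterion}
\begin{gathered}
H_\ast(Z_n(X);\Zp)\text{ is torsion-free for all }n\leq N\\
\Longleftrightarrow\quad\mathcal H_s(\bar K)=0\text{ in weights }\leq N\text{ for all }s>0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:torsion}
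\textup{(a)} For $n<2p$ the homology $H_\ast(Z_n(X);\Zp)$ is torsion-free.

\textup{(b)} For $k\geq3$ and $p\geq7$ there is an $n$ with $2p\leq n\leq5p$ such that $H_\ast(Z_n(T^k);\Z)$ has $p$-torsion.
\end{theorem}

\begin{proof}[Proof of (a)]
Note that $2p\leq p(p-1)$. Let $n=p+\ell$ with $0\leq\ell<p$. In weight $n$ the complex $\bar K$ has two terms, and we must show that its differential is injective. Equivalently, we show that
\[
\Psi\colon\Gamma^n\subset\Gamma^p\otimes\Gamma^\ell\xrightarrow{N\otimes1}\Omega(X)[\tau]\otimes\Gamma^\ell
\]
is surjective.

Write $C_\ell=H^\ast(BU(\ell);\Fp)=\Fp[d_1,\dots,d_\ell]$. The target of $\Psi$ is a module over $E=\Fp[v,\tau]\otimes C_\ell$. By Lemma \ref{lem:relations}, $\Psi$ is linear over $C_n$, whose generators act as the non-leading coefficients of
\[
(z^p-vz-\tau)(z^\ell+d_1z^{\ell-1}+\dots+d_\ell).
\]
If $\ell\leq p-2$, setting these coefficients to zero kills first all the $d_i$, and then $v$ and $\tau$. If $\ell=p-1$, it gives in turn $d_1=\dots=d_{p-2}=0$, $d_{p-1}=v$, $\tau=0$ and $v^2=0$. In either case $E$ is generated by $1$ and $v$ as a $C_n$-module.

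For homogeneous $\xi_1,\dots,\xi_s\in H^\ast(Y;\Fp)$ put
\[
[\xi_1,\dots,\xi_s]_\ell=\sum\mathrm{pr}_{i_1}^\ast\xi_1\cdots\mathrm{pr}_{i_s}^\ast\xi_s\in\Gamma^\ell,
\]
summed over pairwise distinct $i_1,\dots,i_s\in\{1,\dots,\ell\}$. Let $G_s$ be the $C_\ell$-submodule generated by the brackets with at most $s$ entries, and let $G_{-1}=0$. Then $G_\ell=\Gamma^\ell$, because $\ell!$ is invertible. Each $\mathrm{pr}_i^\ast t$ satisfies the same monic polynomial of degree $\ell$ over $C_\ell$. So $G_s$ is generated by brackets whose entries have the form $xt^j$ with $j<\ell$.

We show by induction on $s\leq\ell$ that the image of $\Psi$ contains $\Omega(X)[\tau]\otimes G_s$. By the above it suffices to obtain the elements $xv^i\otimes[\xi_1,\dots,\xi_s]_\ell$, where $i\in\{1,2\}$ and each $\xi_m$ has $t$-exponent at most $p-2$. Put $\xi_0=xt^{i(p-1)}$. In $\Gamma^p\otimes\Gamma^\ell$ we have
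\[
[\xi_0,\dots,\xi_s]_n=\sum_{I\subseteq\{0,\dots,s\}}\pm[\xi_I]_p\otimes[\xi_{I^c}]_\ell .
\]
Apply $N\otimes1$. The term with $I=\emptyset$ vanishes, as $N(1)=0$. The terms with $|I|\geq2$ lie in $\Omega(X)[\tau]\otimes G_{s-1}$. For a single entry, (\ref{eq:N}) gives $N([xt^j]_p)=x\sum_a(t+au)^j$. This is zero for $j\leq p-2$, and it is $-xv^i$ for $j=i(p-1)$ with $i=1,2$. Hence
\[
\Psi[\xi_0,\dots,\xi_s]_n\equiv-xv^i\otimes[\xi_1,\dots,\xi_s]_\ell\pmod{\Omega(X)[\tau]\otimes G_{s-1}},
\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of (b)]
Note that $5p<p(p-1)$. Let $\alpha=\varepsilon_1\varepsilon_2\varepsilon_3v$, and write $f=f_\alpha$ and $r=r_\alpha$. Modulo $p$, $f$ is the coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3u^{p-1}$ in $\prod_ab(au)$. It has odd degree, and it involves only the variables $b_{\varepsilon_I,j}$ with $I\subseteq\{1,2,3\}$ and $j<p$.

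Exactly $4p$ of these variables have odd degree. Let $\omega$ be their product. Every monomial of $f$ contains one of them, so $f\omega=0$. Every monomial of $f$ also contains a variable with $I=\emptyset$, because $p>3$. So $\omega$ is not a multiple of $f$. Thus $\omega r$ represents a non-zero class of weight $5p$ in $\mathcal H_1$ of the Koszul complex $P/p\otimes\Sym(r)$ of $f$ alone. Let $D$ be its degree.

We now use the usual rigidity argument for Koszul homology. Call a complex \emph{good} if its $\mathcal H_1$ vanishes in weights $\leq5p$ and degrees $\leq D$. Let $K'$ be the Koszul complex of some subset of the relations, and let $K''=K'\otimes\Sym(r')$ be obtained by adding one further relation $f'$. We claim that $K'$ is good if $K''$ is.

If $r'$ has odd degree, there is an exact sequence
\[
\mathcal H_1(K')\xrightarrow{f'}\mathcal H_1(K')\to\mathcal H_1(K''),
\]
and the claim follows by induction on the weight. If $r'$ has even degree, then $\partial/\partial r'\colon K''\to K''$ is surjective with kernel $K'$ in our range, since only exponents below $p$ occur. This gives an exact sequence
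\[
\mathcal H_1(K'')\to\mathcal H_1(K')\to\mathcal H_1(K'')
\]
in which the first map raises weight and degree. Again the claim follows.

Only finitely many $r_\alpha$ have degree at most $D+1$, and omitting the others does not affect goodness. So if $\bar K$ were good, we could remove relations one at a time and conclude that the Koszul complex of $f$ is good. It is not. By (\ref{eq:criterion}) there is $p$-torsion for some $n\leq5p$, and $n\geq2p$ by part (a).
\end{proof}

\begin{corollary}\label{cor:ring}
For $p\leq n<2p$, the ring $H^\ast(B_{\com}U(n)\sslash U(n);\Zp)$ is the subring of $\Zp[t_1,\dots,t_n;y_1,\dots,y_n]^{\Sigma_n}$ consisting of those $\varphi$ for which
\[
\varphi(t,t+u,\dots,t+(p-1)u,t_{p+1},\dots,t_n;\ y,\dots,y,y_{p+1},\dots,y_n)
\]
is invariant modulo $p$ under $y\mapsto y+u$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:torsion}(a) the ring embeds in the invariants, and its image is given by (\ref{eq:congruence}) with $s=1$. For $X=BU(1)$ this says that, modulo $p$, the displayed polynomial depends on $y$ only through $\eta=y^p-u^{p-1}y$. This is equivalent to the stated invariance.
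\end{proof}

\begin{example}
Consider the multisymmetric functions $z_{a,c}=\sum_it_i^ay_i^c$ of \cite{AG,G1}, with $c\geq1$ and $p\leq n<2p$. The corollary shows that $z_{a,c}$ is $p$-integral for $a<p-1$, and that $z_{p-1,c}$ is not. This agrees with the stable Hurewicz formula of \cite{G1}, according to which $z_{p-1,1}$ takes the value $(p-1)!/p$ on a class in $\pi_{2p}(B_{\com}U)$.
\end{example}

\section{Commuting Hermitian matrices}\label{sec:lie}

In this section $R=\Z$ and all weights are kept. For a pointed space $X$ and an algebra $B$, put $X\odot B=(X\otimes B)\otimes_B\Z$. This is the tensor in the pointed $\infty$-category of algebras. It takes wedges of spaces, and tensor products of algebras, to tensor products. It also satisfies $(X\wedge X')\odot B\simeq X\odot(X'\odot B)$.

Filter $\coprod_nZ_n(S^k)$ by the total dimension of the labels away from the point at infinity. By Lemma \ref{lem:tensor} this filters $S^k\otimes A$ by $A$-modules. A configuration of total dimension $n$ in $\mathbb R^k$ is an $n$-dimensional subspace together with $k$ commuting Hermitian operators on it. So the $n$-th filtration quotient is the free $A$-module on the reduced chains of $EU(n)_+\wedge_{U(n)}C_k(\mathfrak u_n)^+$, placed in weight $n$; compare \cite{G2}. The same argument applies to the monoid algebra $\Z[\mathbb N]$, for which $X\otimes\Z[\mathbb N]$ is the sum of the chain complexes of the symmetric powers of $X$. We conclude that
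\begin{equation}\label{eq:odot}
H_\ast(S^k\odot A)_n\cong\tilde H^{U(n)}_\ast(C_k(\mathfrak u_n)^+),\qquad (S^k\odot\Z[\mathbb N])_n\simeq\tilde C_\ast(\overline{SP}{}^nS^k).
\end{equation}

\begin{theorem}\label{thm:lie}
For all $k\geq1$ and $n\geq0$,
\[
\tilde H_\ast^{U(n)}(C_k(\mathfrak u_n)^+;\Z)\cong\bigoplus_{n_0+n_1+\dots=n}\tilde H_{\ast-2\sum_i in_i}\Big(\bigwedge_{i\geq0}\overline{SP}{}^{n_i}S^k;\Z\Big).
\]
\end{theorem}
\begin{proof}
Shifting the part of weight $n$ up by $2in$ degrees is a symmetric monoidal automorphism of the category of weight graded complexes. Let $L_i$ be the image of $\Z[\mathbb N]$ under it. This is the strict polynomial algebra on a generator of weight one and degree $2i$. By (\ref{eq:odot}), we must compare $S^k\odot A$ with $\bigotimes_iS^k\odot L_i$.

For $k=1$ these algebras are bar constructions. We have $H_\ast(A)=\Z[b_0,b_1,\dots]$ with $|b_i|=2i$. The $E^2$-term of the bar spectral sequence is exterior on classes $\sigma b_i$ of degree $2i+1$, and its weight $n$ part lies in filtration $n$. So $H_\ast(S^1\odot A)$ is this exterior algebra. Likewise $S^1\odot L_i\simeq\Z\oplus\Sigma^{2i+1}\Z$ is concentrated in weights zero and one.

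A map of algebras into an algebra concentrated in weights $\leq1$ is the same as a map of complexes in weight one. Projection onto $\sigma b_i$ therefore defines an algebra map $S^1\odot A\to S^1\odot L_i$. Combining these maps with the pinch map $S^1\to\bigvee_{i=0}^mS^1$, we obtain a map of algebras
\[
S^1\odot A\to(S^1\odot A)^{\otimes(m+1)}\to\bigotimes_{i=0}^mS^1\odot L_i .
\]
On homology it is the quotient of the exterior algebra by the $\sigma b_i$ with $i>m$. Hence its fibre has homology only in degrees $\geq2m+3$.

For maps of connective algebras this property is inherited by tensor powers and by geometric realisations, and so it is preserved by $S^{k-1}\odot-$. Thus $S^k\odot A\to\bigotimes_{i\leq m}S^k\odot L_i$ is a homology isomorphism in degrees $\leq2m+2$. The factors with $i>m$ do not contribute in these degrees. Since $m$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
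The corresponding formula for tori is false. The spectral sequence of \cite[\S2.3]{G3} starts from the homology of $\bigotimes_iT^k\otimes L_i$ and converges to that of $\coprod_nZ_n(T^k)$. It degenerates rationally. In weight $p$ its $E^2$-term contains the homology of the $p$-th symmetric power of $T^k$, which has $p$-torsion for $k\geq3$ \cite{Dold,Nakaoka}. By Theorem \ref{thm:torsion}(a) the abutment has none. So with coefficients in $\Fp$ the spectral sequence has a non-zero differential for every odd $p$ and every $k\geq3$.
\end{remark}

\end{document}
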